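\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Solvability and instantaneous loss of boundary conditions for a superquadratic Hamilton--Jacobi equation in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for the equations
$$u_t-\Delta u=|\nabla u|^q\qquad\text{and}\qquad -\Delta u=|\nabla u|^q+\lambda\mu,$$
where $q>2$, in a bounded domain $\Omega\subset\R^N$ with no regularity assumption. We give a necessary and sufficient condition for the stationary problem to be solvable for small $\lambda$, for every domain and every nonnegative measure $\mu$. For the evolution problem we obtain an alternative in Lipschitz domains: either it is locally well posed, or every nontrivial nonnegative initial datum loses the boundary condition instantly. In a polygon, the first case occurs exactly when all angles are smaller than $\pi(q-1)/(q-2)$.
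\end{abstract}

\section{Introduction and main results}

We consider the diffusive Hamilton--Jacobi problem
\begin{equation}\label{par}
\left\{
\begin{array}{ll}
u_t-\Delta u=|\nabla u|^q, & x\in\Omega,\ t>0,\\
u(x,t)=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{array}
\right.
\end{equation}
and its stationary counterpart
\begin{equation}\label{ell}
-\Delta u=|\nabla u|^q+\lambda\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $q>2$, $\lambda>0$, $\mu$ is a nonnegative Radon measure in $\Omega$, and $\Omega$ is a bounded connected open subset of $\R^N$, $N\ge2$. Unless otherwise stated, nothing is assumed about $\partial\Omega$.

When $q=2$, the function $e^u-1$ solves the heat equation, so \eqref{par} is well posed in every domain which is regular for the Laplacian. When $q>2$, the boundary condition is a real constraint even in a ball. In smooth domains, \eqref{par} is locally well posed, small solutions are global, and large solutions develop an unbounded gradient on the boundary in finite time (see \cite{QS,S,SZ}). They can be continued in the viscosity sense \cite{BDL}, but may then take positive boundary values \cite{PS}. Precise descriptions of this phenomenon are given in \cite{FPS,MS}. All these works assume a smooth boundary.

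For \eqref{ell}, Hansson, Maz'ya and Verbitsky \cite{HMV} showed that solvability for small $\lambda$ is equivalent to a trace inequality for $\mu$, both in $\R^N$ and, for $q>2$, in bounded domains with smooth enough boundary. Phuc \cite{Ph} obtained criteria of this type for quasilinear equations in Reifenberg flat domains. These results rely on global gradient estimates which fail, for large $q$, in the presence of a reentrant corner. H\"older estimates for $q>2$ were proved in \cite{CLP,DP}. For a source $u^q$ instead of $|\nabla u|^q$, Brezis and Cabr\'e \cite{BC} and Kalton and Verbitsky \cite{KV} characterized solvability by the inequality $G[h^q]\le Ch$, where $G$ is the Green operator and $h$ is the potential of the datum. As far as we know, it has remained open in which domains \eqref{par} and \eqref{ell} can be solved at all, even for small smooth data.

Our goal is to answer this question. The main difficulty is that the nonlinearity is not monotone in $u$: the inequality $h\le u$ says nothing about $|\nabla h|$ and $|\nabla u|$, and the gradient of the Green function of a general domain admits no useful global bound. We use the substitution $hF(u/h)$ of \cite{BC}, with $F$ concave. The new point is that the quadratic term produced by the concavity of $F$ makes up for the missing comparison of gradients. It does so because of the scale invariant bounds $u\le C\delta^{(q-2)/(q-1)}$ and $|\nabla h|\le C\delta^{-1/(q-1)}$, where $\delta$ is the distance to the boundary. The same mechanism gives both the necessary and the sufficient condition.

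Let us fix the notation. We set
$$\delta(x)=\mathrm{dist}(x,\partial\Omega),\qquad q'=\frac q{q-1},\qquad \alpha=\frac{q-2}{q-1}\in(0,1).$$
We denote by $G(x,y)$ the Green function of $-\Delta$ in $\Omega$ and write $G\nu=\int_\Omega G(\cdot,y)\,d\nu(y)$. The space $C_0(\Omega)$ consists of the continuous functions on $\overline\Omega$ which vanish on $\partial\Omega$.

\begin{definition}
A solution of \eqref{ell} is a function $u\in W^{1,q}_{loc}(\Omega)\cap C_0(\Omega)$ which satisfies the equation in $\mathcal D'(\Omega)$. A solution of \eqref{par} on $[0,T]$ is a function $u\in C(\overline\Omega\times[0,T])\cap C^{2,1}(\Omega\times(0,T])$ which satisfies \eqref{par} pointwise.
\end{definition}

We first consider measurable functions $f$ such that
\begin{equation}\label{class}
0\le f\le A\,\delta^{\alpha-2}\quad\text{for some }A>0,\qquad f\not\equiv0 .
\end{equation}
This class contains all bounded nonnegative nontrivial functions. For such $f$ we put $h=Gf$ and
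\begin{equation}\label{kappa}
\kappa(f)=\sup_\Omega\frac{G\big[|\nabla h|^q\big]}{h}\quad\text{if }h\in C_0(\Omega),\qquad \kappa(f)=\infty\quad\text{otherwise}.
\end{equation}
Our first result shows that this linear potential-theoretic quantity decides solvability.

\begin{theor}\label{T1}
Let $f$ satisfy \eqref{class}, let $\mu=f\,dx$ and $\kappa=\kappa(f)$. There are constants $c,C>0$, depending only on $N$ and $q$, such that the following hold.
\begin{enumerate}[(i)]
\item If \eqref{ell} has a solution for some $\lambda>0$, then $\kappa\le C\lambda^{1-q}(1+\lambda A)^{q-2}$.
\item If $\kappa<\infty$ and $0<\lambda\le c\,(A+\kappa^{1/(q-1)})^{-1}$, then \eqref{ell} has a solution $u\in C^1(\Omega)$ with
$$\lambda h\le u\le 3\lambda h,\qquad |\nabla u|\le\delta^{-1/(q-1)} .$$
\item If $f\equiv1$, the supremum $\lambda^*$ of the values of $\lambda\geq0$ for which \eqref{ell} is solvable satisfies
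$$c\,\kappa^{-1/(q-1)}\le\lambda^*\le C\,\kappa^{-1/(q-1)} .$$
\end{enumerate}
\end{theor}

For a general measure, we introduce the local average
$$\tilde\mu(x)=\delta(x)^{-N}\mu\big(B(x,\delta(x)/2)\big).$$

\begin{theor}\label{T2}
Let $\mu\neq0$ be a nonnegative Radon measure in $\Omega$. Problem \eqref{ell} has a solution for some $\lambda>0$ if and only if
\begin{equation}\label{trace}
\int_\Omega|\phi|^{q'}d\mu\le B\int_\Omega|\nabla\phi|^{q'}dx\quad\text{for some }B>0\text{ and all }\phi\in C_c^\infty(\Omega),
\end{equation}
and $\kappa(\tilde\mu)<\infty$. In this case it has a solution for all small $\lambda>0$.
\end{theor}

Note that \eqref{trace} implies that $\tilde\mu$ satisfies \eqref{class}. Inequality \eqref{trace} is the condition of \cite{HMV}. The second condition is the additional obstruction created by the boundary.

We next turn to \eqref{par}. Let $\varphi>0$ be the first eigenfunction of $-\Delta$ in $H^1_0(\Omega)$, with eigenvalue $\lambda_1$ and $\sup\varphi=1$. We call $\Omega$ \emph{admissible} if $\kappa(\lambda_1\varphi)<\infty$, that is, if
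$$\varphi\in C_0(\Omega)\qquad\text{and}\qquad G\big[|\nabla\varphi|^q\big]\le C\varphi\quad\text{for some }C>0 .$$
For $u_0\in C^1(\Omega)$ we set $\|u_0\|_*=\sup_\Omega\big(|u_0|/\varphi+\delta^{1-\alpha}|\nabla u_0|\big)$.

\begin{theor}\label{T3}
\begin{enumerate}[(i)]
\item Let $\Omega$ be admissible. For every $u_0\in C^2_c(\Omega)$, problem \eqref{par} has a unique solution on some interval $[0,T]$. Moreover $\|\varphi\|_*<\infty$, and if $u_0\in C^1(\Omega)$ and $\|u_0\|_*$ is small enough, then \eqref{par} has a unique global solution, which satisfies $|u|\le3\|u_0\|_*e^{-\lambda_1t/3}\varphi$.
\item Let $\Omega$ be not admissible. If $u_0\ge c\varphi$ for some $c>0$, then \eqref{par} has no solution on any interval $[0,T]$. If in addition $\Omega$ is Lipschitz, the same is true for every $u_0\ge0$, $u_0\not\equiv0$.
\end{enumerate}
\end{theor}

Finally we give geometric conditions. For an open spherical cap $S\subset\mathbb S^{N-1}$ with $\overline S\ne\mathbb S^{N-1}$, let $\mathcal C_S=\{r\theta:\ r>0,\ \theta\in S\}$. Define $\gamma(S)>0$ by requiring that $\gamma(\gamma+N-2)$ be the first Dirichlet eigenvalue of $S$. If $N=2$ and $S$ is an arc of length $\theta_0$, then $\gamma(S)=\pi/\theta_0$. In (ii) below we also allow $\theta_0=2\pi$.

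\begin{theor}\label{T4}
\begin{enumerate}[(i)]
\item Assume that $G1\le\delta^\alpha\omega(\delta)$, where $\omega$ is positive, continuous and nondecreasing on $(0,\infty)$, and
$$\int_0^1\omega(s)^{q-1}\,\frac{ds}s<\infty .$$
Then $\kappa(f)<\infty$ for every bounded $f\ge0$, $f\not\equiv0$. The assumption holds in each of the following cases:
\begin{enumerate}[(a)]
\item there are $r_0>0$ and a cap $S$ with $\gamma(S)>\alpha$ such that, for every $\xi\in\partial\Omega$, the set $\Omega\cap B(\xi,r_0)$ lies in a cone with vertex $\xi$ congruent to $\mathcal C_S$;
\item $N=2$, $\Omega$ is simply connected and $q<3$.
\end{enumerate}
\item Assume that $(\xi+\mathcal C_S)\cap B(\xi,r_0)\subset\Omega$ for some $\xi\in\partial\Omega$, $r_0>0$ and some cap $S$ with $\gamma(S)\le\alpha$. Then $\kappa(f)=\infty$ for every $f$ satisfying \eqref{class}.
\end{enumerate}
\end{theor}

Thus convex domains and $C^1$ domains are admissible for all $q>2$. A polygon is admissible if and only if all its angles are smaller than $\pi(q-1)/(q-2)$; for an L-shaped domain this means $q<4$. All bounded simply connected planar domains are admissible if and only if $q<3$. If $N\ge3$, then for every $q>2$ there is a Lipschitz domain in which \eqref{par} has no nontrivial nonnegative solution (see Remark \ref{last}).

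Section 2 contains the proof of Theorem \ref{T1}, together with the tools used later. Measure data are treated in Section 3 and the evolution problem in Section 4. Theorem \ref{T4} is proved in Section 5.

\section{Proof of Theorem \ref{T1}}

In this section, $c$ and $C$ denote positive constants depending only on $N$ and $q$, unless otherwise indicated.

\subsection{Preliminaries}

We shall often use the identities
\begin{equation}\label{exp}
\alpha=2-q',\qquad(\alpha-1)q=\alpha-2,\qquad\alpha+(\alpha-1)(q-2)=0 .
\end{equation}
For a nonnegative measure $\nu$ we set $B_x=B(x,\delta(x)/8)$ and
$$R\nu(x)=\int_{B_x}|x-y|^{1-N}d\nu(y).$$
We recall three classical facts.
\begin{enumerate}[(P1)]
\item If $v\ge0$ and $-\Delta v\ge\nu\ge0$ in $\mathcal D'(\Omega)$, then $G\nu\le v$ a.e. (Riesz decomposition).
\item If $0\le f\in L^\infty_{loc}(\Omega)$ and $Gf\not\equiv\infty$, then $Gf\in W^{2,s}_{loc}(\Omega)\subset C^1(\Omega)$ for all $N<s<\infty$, and $-\Delta Gf=f$.
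\item If $v\ge0$ is locally bounded and $-\Delta v=\nu\ge0$, then
$$|\nabla v(x)|\le C\Big(\delta(x)^{-1}\sup_{B_x}v+R\nu(x)\Big)\quad\text{for a.e. }x.$$
In particular, $v\le K\delta^\alpha$ and $\nu\le K\delta^{\alpha-2}$ imply $|\nabla v|\le CK\delta^{\alpha-1}$.
\end{enumerate}
To see (P3), write $v$ in a small ball as a Green potential plus a nonnegative harmonic function.

Let $L$ denote either $-\Delta$ or $\partial_t-\Delta$. Given $k>0$, $v$ and $F\in C^2$, put
$$z=v/k,\qquad b=\nabla v-z\nabla k,\qquad W=kF(z).$$
The chain rule gives
\begin{equation}\label{id}
\nabla W=F\,\nabla k+F'\,b,\qquad LW=(F-zF')\,Lk+F'\,Lv-F''\,\frac{|b|^2}{k},
\end{equation}
where $F,F',F''$ are evaluated at $z$. These formulas hold pointwise for classical functions, and a.e. for $L=-\Delta$ and $k,v\in W^{2,s}_{loc}$, $s>N$.

The next lemma is due to Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} (see \cite{DP} for weak solutions). We include the proof, since we need a constant which does not depend on the shape of $\Omega$. Let $d_\Omega=\max\delta$.

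\begin{lem}\label{hol}
Let $M\ge0$ and let $v\in W^{1,q}_{loc}(\Omega)$ satisfy $-\Delta v\ge|\nabla v|^q-M$ in $\mathcal D'(\Omega)$. Then $v$ has a continuous representative, and
$$v(x)-v(y)\le K|x-y|^\alpha\quad\text{whenever }|x-y|<\delta(x),$$
where $K$ depends only on $N$, $q$ and $Md_\Omega^{2-\alpha}$. In particular, $v\le K\delta^\alpha$ if $v\in C_0(\Omega)$.
\end{lem}

\begin{proof}
By Jensen's inequality, the mollifications of $v$ satisfy the same differential inequality. So it is enough to prove the estimate for smooth $v$. Let $\rho=|x-y|$ and, with $s=|\cdot-x|$, put
$$\Phi=s^\alpha+\rho^\alpha-(\rho-s)^\alpha\quad\text{in }\overline B(x,\rho).$$
For $0<s<\rho$ and $\ell=\min(s,\rho-s)$, we have $|\nabla\Phi|\ge\alpha\ell^{\alpha-1}$ and $\Delta\Phi\le2N\alpha\ell^{\alpha-2}$.

Let $K_0>0$. The minimum of $v+K_0\Phi$ is not attained on $\partial B(x,\rho)$, where the outer slope of $\Phi$ is $+\infty$. If it is attained at a point with $0<s<\rho$, then $K_0^q|\nabla\Phi|^q\le K_0\Delta\Phi+M$ at this point. By \eqref{exp} this gives
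$$(K_0\alpha)^q\le2NK_0\alpha+Md_\Omega^{2-\alpha},$$
which is false for $K_0$ large. Hence the minimum is attained at $x$, and $v(x)\le v(y)+2K_0\rho^\alpha$. For the last assertion, let $y$ tend to a point of $\partial\Omega$ nearest to $x$.
\end{proof}

\subsection{The necessary condition}

The following pointwise inequality replaces the comparison of gradients.

\begin{lem}\label{key}
Assume that $u\ge2k>0$, $Lk\ge0$ and $Lu\ge|\nabla u|^q$. Then $W=k-k^2/u$ satisfies $0\le W\le k$ and
$$LW\ge\min\Big\{2^{-q}|\nabla k|^q,\ \frac{|\nabla k|^2}{2u}\Big\}.$$
\end{lem}

\begin{proof}
Use \eqref{id} with $v=u$ and $F(z)=1-1/z$. Since $z\ge2$, we have $F-zF'=1-2/z\ge0$. Setting $p=\nabla u/z$, we have $b=z(p-\nabla k)$, so that
$$LW\ge z^{-2}|\nabla u|^q+\frac{2|b|^2}{z^3k}=z^{q-2}|p|^q+\frac2u|p-\nabla k|^2\ge|p|^q+\frac2u|p-\nabla k|^2 .$$
At least one of $|p|$ and $|p-\nabla k|$ is larger than or equal to $|\nabla k|/2$, and the lemma follows.
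\end{proof}

\begin{propo}\label{nec}
Let $u\in W^{1,q}_{loc}(\Omega)\cap C_0(\Omega)$ satisfy $-\Delta u\ge|\nabla u|^q$ in $\mathcal D'(\Omega)$. Let $f$ satisfy \eqref{class} and $Gf\le u$. Then $\kappa(f)\le C(1+A)^{q-2}$.
\end{propo}

\begin{proof}
Let $h=Gf$ and $k=h/3$. By (P2) and $0<h\le u$, we have $h\in C_0(\Omega)$. Lemma \ref{hol} and (P3) give
$$u\le C\delta^\alpha,\qquad|\nabla k|\le C(1+A)\delta^{\alpha-1}.$$
By the last identity in \eqref{exp}, it follows that
\begin{equation}\label{inv}
u\,|\nabla k|^{q-2}\le C(1+A)^{q-2}.
\end{equation}
On any open set $\Omega'\Subset\Omega$ and for small $\varepsilon$, the standard mollifications $u_\varepsilon$ satisfy $2k\le u_\varepsilon\le u$ and $-\Delta u_\varepsilon\ge|\nabla u_\varepsilon|^q$. We apply Lemma \ref{key} to $u_\varepsilon$, use \eqref{inv} and let $\varepsilon\to0$. We find that $W=k-k^2/u$ satisfies
$$-\Delta W\ge c\,(1+A)^{2-q}|\nabla h|^q\quad\text{in }\mathcal D'(\Omega).$$
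Since $0\le W\le h$, the conclusion follows from (P1).
\end{proof}

\subsection{A global barrier}

\begin{propo}\label{bar}
Let $f$ satisfy \eqref{class} and $\kappa(f)<\infty$. Set $h=Gf$ and $K=A+\kappa(f)^{1/(q-1)}$. Then
\begin{equation}\label{hb}
h\le CK\delta^\alpha,\qquad|\nabla h|\le CK\delta^{\alpha-1},
\end{equation}
and there is a function $\bar v$, belonging to $W^{2,s}_{loc}(\Omega)$ for all $s<\infty$, such that
\begin{equation}\label{vb}
h\le\bar v\le3h,\qquad-\Delta\bar v\ge f+cK^{1-q}|\nabla\bar v|^q .
\end{equation}
If $f$ is locally H\"older continuous, then $\bar v\in C^2(\Omega)$.
\end{propo}

\begin{proof}
Since $\kappa(tf)=t^{q-1}\kappa(f)$, we may assume $K=1$. Then $f\le\delta^{\alpha-2}$, and $w=G[|\nabla h|^q]$ satisfies $0\le w\le h$.

\medskip\noindent\textbf{STEP 1.} We prove \eqref{hb}. Let $x\in\Omega$, $r=\delta(x)$ and $D=B(x,r/2)$. Comparing with the Green function of $B(x,r)$, we have $G(x,\cdot)\ge cr^{2-N}$ in $D$. Therefore
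$$\frac1{|D|}\int_D|\nabla h|^q\le Cr^{-2}w(x)\le Cr^{-2}h(x).$$
In $D$, the function $h$ is the sum of a harmonic function and of the Green potential of $f$ relative to $D$. The gradient of the latter is bounded by $Cr^{\alpha-1}$. By the mean value property,
\begin{equation}\label{ode}
|\nabla h|\le C\big(h^{1/q}\delta^{-2/q}+\delta^{\alpha-1}\big)\quad\text{in }\Omega .
\end{equation}
Let $\xi\in\partial\Omega$ be nearest to $x$, and let $Y$ be the maximum of $h$ on the segment $[\xi,x]$. On this segment $\delta=|\cdot-\xi|$, and $h(\xi)=0$. Since $q>2$, we can integrate \eqref{ode} along it and get
$$Y\le C\big(Y^{1/q}r^{1-2/q}+r^\alpha\big).$$
As $(1-2/q)q'=\alpha$, this gives $Y\le Cr^\alpha$. Inserting this bound in \eqref{ode}, we obtain \eqref{hb}.

\medskip\noindent\textbf{STEP 2.} We have $w\le C\delta^\alpha$ and $-\Delta w=|\nabla h|^q\le C\delta^{\alpha-2}$, so $|\nabla w|\le C\delta^{\alpha-1}$ by (P3). Put $z=w/h\in[0,1]$ and $b=\nabla w-z\nabla h$. Then $|b|\le C\delta^{\alpha-1}$, and \eqref{exp} yields
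\begin{equation}\label{inv2}
h\,|b|^{q-2}\le C .
\end{equation}
Let $F(z)=1+3z-z^2$ and $\bar v=hF(z)$. On $[0,1]$ we have
$$1\le F\le3,\qquad1\le F'\le3,\qquad F-zF'\ge1,\qquad F''=-2 .$$
By \eqref{id}, $|\nabla\bar v|\le3(|\nabla h|+|b|)$. By \eqref{id} and \eqref{inv2},
$$-\Delta\bar v\ge f+|\nabla h|^q+\frac{2|b|^2}h\ge f+c\big(|\nabla h|^q+|b|^q\big)\ge f+c|\nabla\bar v|^q .$$
The regularity of $\bar v$ follows from (P2) and the Schauder estimates.
\end{proof}

\subsection{Existence}

The following lemma is stated so as to cover measure data as well.

\begin{lem}\label{ex}
Let $V\in W^{1,q}_{loc}(\Omega)$, $m\in L^q_{loc}(\Omega)$ and $C_0\ge1$ satisfy
$$0\le V\le C_0\delta^\alpha,\qquad-\Delta V\ge\mu+C_0^{-1}|\nabla V|^q,\qquad\delta^{\alpha-1}+R\mu+R[m^q]\le C_0m .$$
There are $\lambda_0,C_1>0$, depending only on $N,q,C_0$, such that for $0<\lambda\le\lambda_0$ problem \eqref{ell} has a solution with $0\le u\le\lambda V$ and $|\nabla u|\le2C_1\lambda m$.
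\end{lem}

\begin{proof}
Assume $\lambda^{q-1}\le C_0^{-1}$, so that $-\Delta(\lambda V)\ge|\nabla(\lambda V)|^q+\lambda\mu$. Let $\eta>0$ be a constant to be chosen later.

Let $\Omega_j\Subset\Omega$ be smooth domains increasing to $\Omega$. Let $V_j$ and $\mu_j$ be mollifications of $V$ and $\mu$, with radii tending to $0$ and smaller than $\mathrm{dist}(\Omega_j,\partial\Omega)$. By Schauder's fixed point theorem in $C^1(\overline\Omega_j)$, there is $u_j\in W^{2,s}(\Omega_j)$, $s>N$, such that
$$-\Delta u_j=\min\{|\nabla u_j|,\eta m,j\}^q+\lambda\mu_j\quad\text{in }\Omega_j,\qquad u_j=0\quad\text{on }\partial\Omega_j .$$
By Jensen's inequality, $\lambda V_j$ is a supersolution of this problem. Its nonlinearity is Lipschitz in the gradient, so Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} gives $0\le u_j\le\lambda V_j$.

Thus $u_j$ is bounded and $\Delta u_j$ is bounded in $L^1_{loc}(\Omega)$. A subsequence converges in $W^{1,1}_{loc}(\Omega)$, with a.e. convergence of the gradients. By dominated convergence, the limit satisfies
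$$0\le u\le\lambda V,\qquad-\Delta u=\min\{|\nabla u|,\eta m\}^q+\lambda\mu .$$
From (P3) and the assumptions, $|\nabla u|\le C_1(\lambda+\eta^q)m$, where $C_1=C_1(N,q,C_0)$.

We now take $\eta=2C_1\lambda$, with $\lambda$ so small that $\eta^q\le\lambda$. Then $|\nabla u|\le\eta m$, so that $u\in W^{1,q}_{loc}(\Omega)$ solves the equation in \eqref{ell}. It is continuous in $\Omega$ by Lemma \ref{hol}, and it belongs to $C_0(\Omega)$ because $0\le u\le\lambda C_0\delta^\alpha$.
\end{proof}

\subsection*{Proof of Theorem \ref{T1}}

(i) A solution is nonnegative by the minimum principle, so $G[\lambda f]\le u$ by (P1). It remains to apply Proposition \ref{nec} to $\lambda f$.

(ii) Replacing $(f,\lambda)$ by $(f/K,K\lambda)$, we may assume $K=1$ in Proposition \ref{bar}. We apply Lemma \ref{ex} with $V=\bar v$, $m=\delta^{\alpha-1}$ and $C_0=C_0(N,q)$. The solution has a locally bounded Laplacian, so it belongs to $C^1(\Omega)$. The bound $u\ge\lambda h$ comes from (P1).

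(iii) Here we can take $A=d_\Omega^{2-\alpha}$, and comparison with inscribed balls gives $h\ge\delta^2/(2N)$. If $u$ is a solution, then $\lambda\delta^2/(2N)\le u\le C\delta^\alpha$ by Lemma \ref{hol}. Hence $\lambda A\le C$, and (i) gives the upper bound for $\lambda^*$.

For the lower bound, assume $\kappa<\infty$. Since $\nabla h$ is now harmonic, Step 1 of Proposition \ref{bar} gives $|\nabla h|\le C(\kappa h)^{1/q}\delta^{-2/q}$ without the last term of \eqref{ode}. Integrating as before, we get $h\le C\kappa^{1/(q-1)}\delta^\alpha$. Hence $A\le C\kappa^{1/(q-1)}$, and we conclude by (ii). \qed

\begin{rem}\label{mono}
Let $f_1,f_2$ satisfy \eqref{class}, with $f_1\le Mf_2$ for some constant $M$. Then $\kappa(f_2)<\infty$ implies $\kappa(f_1)<\infty$. Indeed, if $u$ solves \eqref{ell} with $\mu=f_2\,dx$, Proposition \ref{nec} applies to $u$ and $\lambda f_1/M$.
\end{rem}

\section{Measure data: proof of Theorem \ref{T2}}

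\subsection{Necessity}

Let $u$ be a solution. As in \cite{HMV}, we test the equation with $|\phi|^{q'}$ and use Young's inequality:
$$\int|\phi|^{q'}|\nabla u|^q+\lambda\int|\phi|^{q'}d\mu\le q'\int|\phi|^{q'-1}|\nabla u||\nabla\phi|\le\int|\phi|^{q'}|\nabla u|^q+C\int|\nabla\phi|^{q'} .$$
This is \eqref{trace}. Taking for $\phi$ a cut-off function of $B(x,\delta(x)/2)$, we deduce that $\tilde\mu\le A\delta^{-q'}=A\delta^{\alpha-2}$ for some $A$.

If $|x-y|<\delta(x)/2$, then $|x-y|<\delta(y)<3\delta(x)/2$. By Fubini's theorem and the superharmonicity of $G(x',\cdot)$, it follows that
$$G\tilde\mu(x')\le C\int_\Omega\delta(y)^{-N}\int_{B(y,\delta(y))}G(x',x)\,dx\,d\mu(y)\le C\,G\mu(x').$$
Since $\lambda G\mu\le u$, Proposition \ref{nec} applies to a small multiple of $\tilde\mu$. Thus $\kappa(\tilde\mu)<\infty$.

\subsection{Sufficiency}

Here the constants may depend on $B$ and $\kappa(\tilde\mu)$. Let $I\sigma(x)=\int|x-y|^{1-N}d\sigma(y)$, and note that $1<q'<2\le N$. We use the following theorem of Maz'ya and Verbitsky \cite{MV} (see also \cite{HMV}). If a nonnegative measure $\sigma$ satisfies $\int|\phi|^{q'}d\sigma\le B'\int|\nabla\phi|^{q'}$ for all $\phi\in C_c^\infty(\R^N)$, then
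\begin{equation}\label{MV}
I\big[(I\sigma)^q\big]\le C\,I\sigma,\qquad\int_{\R^N}(I\sigma)^q\le C\sigma(\R^N),\qquad\sigma(B_t)+\int_{B_t}(I\sigma)^q\le Ct^{N-q'}
\end{equation}
for every ball $B_t$ of radius $t$, with $C=C(N,q,B')$. The first inequality, once known a.e., holds everywhere: its left-hand side is lower semicontinuous, and the average of $I\sigma$ over a ball is bounded by a constant times its value at the center.

\medskip\noindent\textbf{STEP 1.} \emph{Local estimates.} Let $x\in\Omega$, $r=\delta(x)$, and let $\sigma_x$ be the restriction of $\mu$ to $B(x,r/2)$. By \eqref{trace}, a cut-off and Hardy's inequality in $\R^N$, the measure $\sigma_x$ satisfies the above assumption with $B'$ independent of $x$. Moreover
$$R\mu\le I\sigma_x\quad\text{in }B(x,r/4),\qquad I\sigma_x(x)\le R\mu(x)+Cr\tilde\mu(x).$$
Set $\nu=\mu+(R\mu)^q\,dx$. From \eqref{MV} we get
\begin{align}
\int_{B(x,r/4)}|x-y|^{1-N}d\nu(y)&\le C\big(R\mu(x)+r\tilde\mu(x)\big),\label{n1}\\
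\nu(B(x,r/4))&\le Cr^N\tilde\mu(x),\label{n2}\\
\nu(B(x,t))&\le Ct^{N-q'},\qquad0<t\le r/4.\label{n3}
\end{align}
Since $\delta\tilde\mu\le C\delta^{\alpha-1}$, inequalities \eqref{n1} and \eqref{n2} show that $m=R\mu+\delta^{\alpha-1}$ satisfies the assumptions of Lemma \ref{ex}.

\medskip\noindent\textbf{STEP 2.} \emph{A supersolution.} For $s>0$ let
$$\Gamma_s(x)=\frac1{|\mathbb S^{N-1}|}\int_{|x|}^s\big(1-(t/s)^N\big)\,t^{1-N}dt\quad\text{if }|x|<s,\qquad\Gamma_s(x)=0\quad\text{otherwise}.$$
Then $\Gamma_s\ge0$ and $|\nabla\Gamma_s|\le C|x|^{1-N}$. Also $-\Delta\Gamma_s$ is the Dirac mass at $0$ minus the normalized characteristic function of $B(0,s)$. Define
$$v(x)=\int_\Omega\Gamma_{\delta(y)/5}(x-y)\,d\nu(y).$$
The points $y$ which contribute to this integral satisfy $\delta(x)/6\le\delta(y)/5\le\delta(x)/4$. Hence \eqref{n3}, \eqref{n1} and \eqref{n2} give, respectively,
$$0\le v(x)\le C\int_0^{\delta(x)/4}\nu(B(x,t))\,t^{1-N}dt\le C\delta(x)^\alpha,$$
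$$|\nabla v|\le C(R\mu+\delta\tilde\mu),\qquad-\Delta v\ge\nu-C\tilde\mu .$$
Since $\tilde\mu\le C\delta^{-q'}$, we have $(\delta\tilde\mu)^q\le C\tilde\mu$. Therefore $v\in W^{1,q}_{loc}(\Omega)$ and
$$-\Delta v\ge\mu+c|\nabla v|^q-C_2\tilde\mu$$
for some constant $C_2$. Let $\bar v$ be the barrier given by Proposition \ref{bar} for $f=\tilde\mu$. Then $V=v+C_2\bar v$ satisfies
$$0\le V\le C\delta^\alpha,\qquad-\Delta V\ge\mu+c|\nabla V|^q .$$
By Lemma \ref{ex}, problem \eqref{ell} has a solution for all small $\lambda$. \qed

\section{The evolution problem: proof of Theorem \ref{T3}}

In this section the constants may depend on $\Omega$. For classical sub- and supersolutions which are continuous up to the parabolic boundary, the comparison principle holds in any bounded open set, because the two gradients coincide at an interior maximum of the difference. This gives uniqueness.

\subsection{Existence}

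Assume that $\Omega$ is admissible. Proposition \ref{bar}, with $f=\lambda_1\varphi$ and $h=\varphi$, shows that $\varphi\le C\delta^\alpha$ and $\|\varphi\|_*<\infty$. It also provides $\bar v\in C^2(\Omega)$ and $c_0>0$ such that
$$\varphi\le\bar v\le3\varphi,\qquad-\Delta\bar v\ge\lambda_1\varphi+c_0|\nabla\bar v|^q .$$
If $\varepsilon^{q-1}\le c_0$, the function $Z=\varepsilon e^{-\lambda_1t/3}\bar v$ therefore satisfies $Z_t-\Delta Z\ge|\nabla Z|^q$.

\medskip\noindent\textbf{STEP 1.} \emph{Truncated problems.} Let $\Omega_j$ be as in Lemma \ref{ex}. Choose $\chi_j\in C_c^\infty(\Omega_j)$ with $0\le\chi_j\le1$, equal to $1$ on any given compact subset of $\Omega$ for large $j$. Given a locally Lipschitz function $m>0$ in $\Omega$, let $u_j$ be the global classical solution of
$$\partial_tu_j-\Delta u_j=\min\{|\nabla u_j|,m\}^q\quad\text{in }\Omega_j\times(0,\infty),$$
with zero boundary values and initial value $\chi_ju_0$. It exists because the nonlinearity is bounded and Lipschitz in $\Omega_j$. We have $|u_j|\le\|u_0\|_\infty$. Moreover $Z$ is a supersolution and $-Z$ is a subsolution of this equation.

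The right-hand side is locally bounded, uniformly in $j$. By the interior estimates for the heat equation \cite{LSU}, a subsequence of $u_j$ converges locally uniformly in $\Omega\times[0,\infty)$, and in $C^{2,1}_{loc}(\Omega\times(0,\infty))$, to a solution $u$ of the truncated equation. The same estimates give, for $r=\delta(x)/2$ and $D=B(x,r)$,
\begin{equation}\label{pint}
|\nabla u(x,t)|\le C\Big(r^{-1}\sup_{D\times(0,t)}|u|+r\sup_Dm^q+\sup_D|\nabla u_0|\Big).
\end{equation}

\medskip\noindent\textbf{STEP 2.} \emph{Small data.} Let $\varepsilon=\|u_0\|_*$ be small and take $m=\eta\delta^{\alpha-1}$. By comparison, $|u|\le Z\le C\varepsilon\delta^\alpha$. In particular $u$ is continuous up to $\partial\Omega$ and vanishes there. By \eqref{pint} and \eqref{exp},
\begin{equation}\label{pg}
|\nabla u|\le C_3(\varepsilon+\eta^q)\,\delta^{\alpha-1}.
\end{equation}
Fix $\eta>0$ with $C_3\eta^{q-1}\le1/2$, and then $\varepsilon_0>0$ with $C_3\varepsilon_0\le\eta/2$ and $\varepsilon_0^{q-1}\le c_0$. If $\varepsilon\le\varepsilon_0$, then $|\nabla u|\le m$, so $u$ is a global solution of \eqref{par} with the stated bound.

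\medskip\noindent\textbf{STEP 3.} \emph{Compactly supported data.} Let $u_0\in C^2_c(\Omega)$ and choose $d>0$ such that $u_0=0$ in $\{\delta\le2d\}$. With $\eta$ and $\varepsilon_0$ as above, take $\varepsilon=\varepsilon_0$ in the definition of $Z$, and
$$m=\eta\delta^{\alpha-1}+|\nabla u_0| .$$
By the interior estimates, $u_j(t)\to u_0$ and $\nabla u_j(t)\to\nabla u_0$ as $t\to0$, uniformly on the compact set $\{\delta\ge d\}$ and uniformly in large $j$. So there is $T>0$ such that, for $0\le t\le T$ and large $j$,
$$|\nabla u_j|\le m\quad\text{in }\{\delta\ge d\},\qquad|u_j|\le Z\quad\text{on }\{\delta=2d\}.$$
Comparison in $\Omega_j\cap\{\delta<2d\}$ gives $|u|\le Z$ in $\{\delta<2d\}\times[0,T]$.

If $\delta(x)\le d$, the ball $D$ in \eqref{pint} lies in $\{\delta<2d\}$. Hence \eqref{pg} holds at $x$, and $|\nabla u(x,t)|\le m(x)$. Thus the truncation is inactive in $\Omega\times(0,T]$, and $u$ solves \eqref{par} on $[0,T]$.

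\subsection{Nonexistence}

Let $u$ be a solution on $[0,T]$ with $u_0\ge c\varphi$. We show that $\Omega$ is admissible. Here the constants also depend on $u$ and $T$. Clearly $\varphi\in C_0(\Omega)$. By comparison,
$$u\ge2k,\qquad\text{where }k=\tfrac c2\,e^{-\lambda_1t}\varphi .$$

Let $J=[T/2,T]$, and let $U$ be the average of $u$ over $t\in J$. Then $U\in C^2(\Omega)\cap C_0(\Omega)$, and Jensen's inequality gives
$$-\Delta U\ge|\nabla U|^q-2\|u\|_\infty/T .$$
By Lemma \ref{hol}, $U\le C\delta^\alpha$. Consequently $\varphi\le C\delta^\alpha$ and, by (P3), $|\nabla\varphi|\le C\delta^{\alpha-1}$.

Fix $x\in\Omega$. The set $J_x=\{t\in J:\ u(x,t)\le2U(x)\}$ has measure at least $T/4$, and $u|\nabla k|^{q-2}\le C$ on $\{x\}\times J_x$ by \eqref{exp}. Lemma \ref{key}, with $L=\partial_t-\Delta$, shows that $W=k-k^2/u$ satisfies
$$LW(x,t)\ge0\quad\text{for }t\in J,\qquad LW(x,t)\ge c_1|\nabla\varphi(x)|^q\quad\text{for }t\in J_x,$$
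with $c_1>0$ independent of $x$. We integrate over $J$ and use $0\le W\le C\varphi$. The function $\overline W=\int_JW\,dt$ then satisfies
$$0\le\overline W\le C\varphi,\qquad-\Delta\overline W\ge\frac{c_1T}4|\nabla\varphi|^q-C_4\varphi .$$
Applying (P1) to $\overline W+C_4\varphi/\lambda_1$, we obtain $G[|\nabla\varphi|^q]\le C\varphi$. So $\Omega$ is admissible.

Finally, let $\Omega$ be Lipschitz, and let $u$ be a solution on $[0,T]$ with $u_0\ge0$, $u_0\not\equiv0$. By a theorem of Davies and Simon \cite[Sections 3 and 9]{DS}, the Dirichlet heat kernel of a bounded Lipschitz domain satisfies $p_t(x,y)\ge c(t)\varphi(x)\varphi(y)$ with $c(t)>0$ for every $t>0$. Since $u$ dominates the solution of the heat equation with the same data, we get $u(\cdot,T/2)\ge c\varphi$ for some $c>0$. The previous argument, applied on $[T/2,T]$, shows that $\Omega$ is admissible. \qed

\section{Geometric conditions: proof of Theorem \ref{T4}}

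\subsection{Sufficient conditions}

Let $\psi=G1$. By Remark \ref{mono}, it is enough to show that $\kappa(1)<\infty$. The assumption gives $\psi\in C_0(\Omega)$. For $x\in\Omega$, the function $\psi+|\cdot-x|^2/(2N)$ is positive and harmonic in $B(x,\delta(x))$. Hence $|\nabla\psi|\le N\psi/\delta$.

Let $g(r)=r^\alpha\omega(r)$, let $\rho$ be its inverse function, and put $s_0=g(d_\Omega)$. Then $\delta\ge\rho(\psi)$, so that
$$|\nabla\psi|\le\Lambda(\psi),\qquad\text{where }\Lambda(s)=Ns/\rho(s).$$
With $r_j=2^{-j}d_\Omega$, we split $(0,s_0)$ at the points $g(r_j)$ and find
$$\int_0^{s_0}\Lambda^{q-2}ds\le C\sum_{j\ge0}r_j^{2-q}g(r_j)^{q-1}=C\sum_{j\ge0}\omega(r_j)^{q-1}<\infty .$$
Define $F$ by $F(0)=0$ and $F'(s)=\int_s^{s_0}\Lambda^{q-2}$. Then $0\le F(\psi)\le C\psi$ and
$$-\Delta F(\psi)=F'(\psi)+\Lambda(\psi)^{q-2}|\nabla\psi|^2\ge|\nabla\psi|^q .$$
By (P1), $\kappa(1)<\infty$.

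It remains to check the assumption in cases (a) and (b). In each of them we show that $\psi\le C\delta^\beta$ for some $\beta>\alpha$.

(a) Choose $\beta\in(\alpha,1)$ and a cap $S'\supset\overline S$ with $\gamma(S')>\beta$. Let $\chi$ be the first eigenfunction of $S'$; it is bounded below by a positive constant on $\overline S$. In polar coordinates centered at $\xi$, the function $v=r^\beta\chi(\theta)$ satisfies $v\ge cr^\beta$ and $-\Delta v\ge cr^{\beta-2}$ in the cone. Now $\psi$ is bounded, and it is the increasing limit of the torsion functions of the domains $\Omega_j$. Comparison in $\Omega_j\cap B(\xi,r_0)$ gives $\psi\le C|x-\xi|^\beta$, uniformly in $\xi$.

(b) Let $\xi\in\partial\Omega$ be nearest to $x$. By Beurling's projection theorem \cite[Chapter III]{GM}, the harmonic measure of $\partial\Omega\setminus B(\xi,r)$ at $x$ is at most $C(\delta(x)/r)^{1/2}$. The function $\psi+|\cdot-\xi|^2/4$ is harmonic, with boundary values $|\cdot-\xi|^2/4$. Hence
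$$\psi(x)\le C\int_0^{\mathrm{diam}\,\Omega}r\,(\delta(x)/r)^{1/2}dr\le C\delta(x)^{1/2},$$
and $1/2>\alpha$ when $q<3$.

\subsection{Reentrant cones}

We may assume $\xi=0$. Suppose that $\kappa=\kappa(f)<\infty$, and let $h=Gf$ and $\gamma=\gamma(S)$. Let $\chi>0$ be the first eigenfunction of $S$, with $\int_S\chi=1$. For a function $v\ge0$ write $[v](r)=\int_Sv(r\theta)\chi(\theta)\,d\theta$.

Let $G_0$ be the Green operator of $\mathcal C_S\cap B(0,r_0)$. Separation of variables gives
$$[G_0v](r)=\frac1{2\gamma+N-2}\int_0^{r_0}r_-^\gamma\big(r_+^{2-N-\gamma}-r_0^{2-N-2\gamma}r_+^\gamma\big)\,[v](s)\,s^{N-1}ds,$$
where $r_-=\min(r,s)$ and $r_+=\max(r,s)$. We apply this to $v=|\nabla h|^q$, and use $G_0v\le Gv\le\kappa h$ and Jensen's inequality. With $y=[h]$ and $a=[\,|\nabla h|\,]$, we obtain
\begin{equation}\label{cone}
y(r)\ge c\,r^\gamma\int_r^{r_0/2}s^{1-\gamma}a(s)^q\,ds,\qquad0<r<r_0/2 .
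\end{equation}
On the other hand, $h(0)=0$ and \eqref{hb} give
\begin{equation}\label{cone2}
0<y(r)\le\int_0^ra(s)\,ds,\qquad y(r)\le Cr^\alpha .
\end{equation}
In particular $a\not\equiv0$ in $(0,r_0/2)$, so $y(r)\ge cr^\gamma$ for small $r$ by \eqref{cone}. This contradicts \eqref{cone2} if $\gamma<\alpha$.

If $\gamma=\alpha$, then \eqref{cone} and \eqref{cone2} show that $\int_0^{r_0/2}s^{1-\alpha}a^q\,ds<\infty$. By H\"older's inequality,
$$y(r)\le\Big(\int_0^rs^{1-\alpha}a^q\,ds\Big)^{1/q}\Big(\int_0^rs^{-\frac{1-\alpha}{q-1}}ds\Big)^{1/q'}=C\,r^\alpha\Big(\int_0^rs^{1-\alpha}a^q\,ds\Big)^{1/q}=o(r^\alpha)$$
as $r\to0$. This contradicts $y(r)\ge cr^\alpha$. \qed

\begin{rem}\label{last}
The examples listed after Theorem \ref{T4} are obtained as follows.
\begin{enumerate}[(a)]
\item A hemisphere has $\gamma=1>\alpha$. So (i)(a) applies to convex domains and, with a slightly larger cap, to $C^1$ domains.
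\item Let $\theta_0$ be the largest angle of a polygon. If $\theta_0<\pi/\alpha$, then (i)(a) applies with an arc of length $\max(\theta_0,\pi)$. If $\theta_0\ge\pi/\alpha$, then (ii) applies. For an L-shaped domain, $\theta_0=3\pi/2$.
\item A disk slit along a radius contains a cone with $\gamma=1/2$. So the restriction $q<3$ in (i)(b) is optimal.
\item If $N\ge3$, a point of $\mathbb S^{N-1}$ has zero capacity, so $\gamma(S)\to0$ as the cap $S$ increases to the punctured sphere. For every $q>2$, a ball with a thin enough closed cone removed, with vertex at the center, is thus a Lipschitz domain which is not admissible.
\end{enumerate}
\end{rem}

\begin{rem}
Let $\beta^*$ be the supremum of the exponents $\beta\ge0$ such that $G1\le C\delta^\beta$. By \eqref{hb} and Theorem \ref{T4}(i), problem \eqref{ell} with $\mu=dx$ is solvable for small $\lambda$ if $\alpha<\beta^*$, and for no $\lambda>0$ if $\alpha>\beta^*$. When $\alpha=\beta^*$, the answer is given by the finiteness of $\kappa(1)$.
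\end{rem}

\end{document}
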